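\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathcal P}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem*{IterativeLemma}{Iterative Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof that Positive Lyapunov Exponent is not an Open
Condition for Smooth Quasi-Periodic Schr\"odinger Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and You proved that, over a rotation of bounded type, a smooth
Schr\"odinger cocycle with large Lyapunov exponent can be a $C^\infty$ limit of
Schr\"odinger cocycles with zero exponent. We give a short, self-contained proof
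based on positive solutions of the Schr\"odinger equation. A single explicit
deformation lowers the exponent to any prescribed value, and it yields both the
limit cocycle and the approximating ones. The proof applies to all Diophantine
frequencies.
\end{abstract}

\section{Introduction and Results}

Let $\TT=\RR/\ZZ$ and let $Tx=x+\omega$ be an irrational rotation. A continuous
map $A:\TT\to SL(2,\RR)$ defines the quasi-periodic cocycle
$(x,\xi)\mapsto(Tx,A(x)\xi)$ on $\TT\times\RR^2$. The Schr\"odinger cocycle with
potential $v:\TT\to\RR$ is given by
\[
S_v(x)=\begin{pmatrix}v(x)&-1\\1&0\end{pmatrix}.
\]
With $A^n(x)=A(T^{n-1}x)\cdots A(x)$, the Lyapunov exponent (LE) is
\begin{equation}\label{LE}
L(A)=\lim_{n\to\infty}\frac1n\int_\TT\log\|A^n(x)\|\,dx
=\inf_{n\ge1}\frac1n\int_\TT\log\|A^n(x)\|\,dx .
\end{equation}
The second equality comes from subadditivity. It shows that $L$ is upper
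semicontinuous in the $C^0$ topology.

Whether a positive LE survives small perturbations depends on the topology. In
the $C^0$ topology it survives only at uniformly hyperbolic cocycles. Furman
\cite{Furman} found that $L$ is discontinuous at non-uniform cocycles, and Bochi
\cite{Bochi} showed that a cocycle which is not uniformly hyperbolic is a $C^0$
limit of cocycles with zero LE.

In the analytic topology it always survives, because $L$ is continuous; see
Goldstein and Schlag \cite{GS}, Bourgain and Jitomirskaya \cite{BJ}, and
Jitomirskaya, Koslover and Schulteis \cite{JKS}. Moreover, Avila \cite{Avila}
proved that positive LE is dense in the analytic and in the smooth classes.

The smooth case was settled by Wang and You. Building on the method of Young
\cite{Young}, they constructed points of discontinuity of $L$ in the $C^l$
topology, $l\le\infty$, for frequencies of bounded type \cite{WY1}. They then
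showed in \cite{WY2} that the LE can drop all the way to zero. For
Schr\"odinger operators this means that positivity of the LE at a given energy,
the usual starting point for proofs of localization, can be destroyed by an
arbitrarily small smooth change of the potential.

The purpose of this paper is to give a short proof of the theorem of \cite{WY2}.
Let $p_k/q_k$ be the convergents of $\omega$. We assume that $\omega$ is
Diophantine, that is, for some $M\ge1$ and some integer $\tau\ge1$,
\begin{equation}\label{DC}
q_{k+1}\le Mq_k^{\tau}\qquad\text{for all }k\ge0 .
\end{equation}
Bounded type is the case $\tau=1$.

\begin{Theorem}\label{T1}
Let $\omega$ satisfy \eqref{DC} and let $K>0$. There is $v\in C^\infty(\TT,\RR)$
with $L(S_v)\ge K$ and with the following property. For every $t\in[0,K]$, in
particular for $t=0$, there are real-analytic potentials $v_n$ such that
\[
L(S_{v_n})=t\ \text{ for all }n,\qquad v_n\to v\ \text{ in }C^\infty .
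\]
Hence, for every $0\le l\le\infty$, the Schr\"odinger cocycles with positive
Lyapunov exponent do not form a $C^l$ open set.
\end{Theorem}

Taking $A=S_v$ and $A_n=S_{v_n}$ gives the version for general cocycles.

\begin{Theorem}\label{T2}
Let $\omega$ satisfy \eqref{DC}, $K>0$ and $0\le l\le\infty$. There are
$A,A_n\in C^l(\TT,SL(2,\RR))$ with $L(A)\ge K$, $L(A_n)=0$ and $A_n\to A$ in
$C^l$.
\end{Theorem}

\begin{Remark}
For $\tau=1$ and $t=0$ these statements contain Theorems 1 and 2 of \cite{WY2}.
The construction there has two further features which are not part of those
theorems and which we do not reproduce: its perturbations have small support,
and it has an $SL(2,\RR)$ variant that is not homotopic to the identity.
\end{Remark}

The proof uses only potentials for which the Schr\"odinger equation has a
positive solution of the form $\lambda^k\phi(x+k\omega)$, $k\in\ZZ$, with
$\lambda\ge1$. The LE of such a potential is exactly $\log\lambda$. Given
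$1\le\mu<\lambda$, two geometric series produce a slightly lower potential with
a positive solution $\mu^k\tilde\phi(x+k\omega)$. The change of potential is
concentrated on a short interval, where it is at most the reciprocal of the
diagonal Green's function. So the change is small if the old Green's function
is large. On the other hand, a change on so short an interval can lower the LE
by a given amount only if the \emph{new} Green's function is very large
somewhere. We can therefore repeat the step with summable losses of LE, and the
limit is $v$. At any stage we may choose $\mu=1$ instead, and this gives $v_n$.
Derivatives are easy to control because all terms of the series are positive.

The proof in \cite{WY2} tracks the singular directions of long matrix products
and their derivatives. It needs a second induction to reach zero LE, a separate
argument for $l=\infty$, and a reduction from \cite{WY1} to pass to
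Schr\"odinger cocycles. None of these is needed here. The only facts we quote
are \eqref{LE} and $|\omega-p_k/q_k|<q_k^{-2}$.

The geometric plan is that of Wang and You \cite{WY1,WY2}: make the stable and
unstable directions extremely close on shrinking intervals, and perturb there.
(The reciprocal of the Green's function is the difference of their slopes.)
Lowering the LE by passing from one direction to the other goes back to
Ma\~n\'e and Bochi \cite{Bochi}. Positive solutions, reduction of order and the
resulting factorization of a Jacobi operator are classical \cite{Teschl}. The
collision of the two directions at the edge of the spectrum was studied by
Herman \cite{Herman} and Bjerkl\"ov \cite{Bjerklov}. Inequality \eqref{hadamard}
below is an analogue of Hadamard's determinant inequality.

\medskip\noindent
{\it Related results in Gevrey classes.} For Diophantine frequencies the LE is
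continuous in the Gevrey class of order $s<2$; see \cite{Klein,CGYZ}, and
\cite{XWang} for weaker arithmetic conditions. Ge, Wang, You and Zhao
\cite{GWYZ} obtained discontinuity for $s>2$ and bounded type, and Liang, Tao
and You \cite{LTY} treated wider classes of frequencies. Xu and Zhang \cite{XZ}
obtained discontinuity in the energy for a fixed potential. These examples are
built by refining the scheme of \cite{WY1}.

\section{The construction of $v$}\label{S2}

For a function $f$ on $\TT$ we write $f^\pm=f\circ T^{\pm1}$. Given $\lambda\ge1$
and a positive smooth function $\phi$ on $\TT$, put
\begin{equation}\label{V}
m=\frac{\lambda\phi^+}{\phi},\qquad c=\lambda\phi\phi^+,\qquad
V(\lambda,\phi)=m+\frac1{m^-}=\frac{\lambda\phi^++\lambda^{-1}\phi^-}{\phi}.
\end{equation}
Note that $\int_\TT\log m=\log\lambda$.

\begin{Lemma}\label{exponent}
$L(S_{V(\lambda,\phi)})=\log\lambda$.
\end{Lemma}

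\begin{proof}
Multiplying out, one finds
\[
S_{V(\lambda,\phi)}\,B=B^+\begin{pmatrix}\lambda&-1/(\phi\phi^+)\\0&\lambda^{-1}\end{pmatrix},
\qquad\text{where}\quad
B=\begin{pmatrix}\phi&0\\ \lambda^{-1}\phi^-&1/\phi\end{pmatrix}.
\]
A product of $n$ of these upper triangular matrices has diagonal entries
$\lambda^{\pm n}$ and corner entry $O(n\lambda^n)$. Since $B$ and $B^{-1}$ are
bounded, the lemma follows.
\end{proof}

When $\lambda>1$ we also put
\begin{equation}\label{g}
g=\phi^2\sum_{k\ge0}\frac{\lambda^{-2k}}{c\circ T^k},\qquad
\Gamma(\lambda,\phi)=\max_\TT g .
\end{equation}
This is the diagonal Green's function mentioned above, but we only use its
definition. Separating the term $k=0$ gives
\begin{equation}\label{grec}
g=\frac1m+\frac{g^+}{m^2}.
\end{equation}

For $D>0$, let $\PP(D)$ be the set of positive $f\in C^\infty(\TT)$ such that
\[
|f^{(k)}(x)|\le k!\,D^kf(x)\qquad\text{for all }x\in\TT,\ k\ge0 .
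\]
These functions are real-analytic and satisfy $|(\log f)'|\le D$.

Set $\kappa=\tau+4$. Both of our constructions rest on the next lemma, which is
proved in Section \ref{S4}.

\begin{IterativeLemma}
For each $\Lambda>1$ there is $D_*=D_*(\Lambda,M,\tau)\ge33$ with the following
property. Let $D\ge D_*$ be an integer, $1\le\mu<\lambda\le\Lambda$ and
$\phi\in\PP(D)$. Then there is $\tilde\phi$ such that, with
$w=V(\lambda,\phi)-V(\mu,\tilde\phi)$,
\begin{enumerate}
\item[\rm(1)] $\tilde\phi$ and $w$ belong to $\PP(D^\kappa)$;
\item[\rm(2)] $w\le e^6/\Gamma(\lambda,\phi)+e^{-D}$;
\item[\rm(3)] if $\mu>1$ and $\log(\lambda/\mu)\ge D^{-1/2}$, then
$\Gamma(\mu,\tilde\phi)\ge\exp(D^{1/3})$.
\end{enumerate}
\end{IterativeLemma}

Fix $K>0$, let $\Lambda=e^{K+1}$ and choose an integer $D_0\ge D_*$. Define
\[
D_{n+1}=D_n^\kappa,\qquad \log\lambda_n=K+\sum_{j\ge n}D_j^{-1/2}\qquad(n\ge0).
\]
As $D_j\ge33^{j+1}$, we have $e^K<\lambda_n\le\Lambda$, and $\lambda_n$ decreases
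to $e^K$. For $n\ge1$ and $k\ge0$ let
\[
\varepsilon_n(k)=(e^6+1)\,k!\,D_{n-1}^{k\kappa^2}\exp(-D_{n-1}^{1/3}).
\]
Then $\sum_n\varepsilon_n(k)<\infty$ for each fixed $k$.

\begin{Proposition}\label{P}
There are $\phi_n\in\PP(D_n)$, $n\ge0$, such that the potentials
$u_n=V(\lambda_n,\phi_n)$ satisfy, for all $n\ge1$ and $k\ge0$,
\begin{equation}\label{seq}
\Gamma(\lambda_n,\phi_n)\ge\exp(D_{n-1}^{1/3}),\qquad
\|(u_n-u_{n+1})^{(k)}\|_{C^0}\le\varepsilon_n(k).
\end{equation}
\end{Proposition}

\begin{proof}
Take $\phi_0=1$. Let $\phi_{n+1}$ be the function $\tilde\phi$ given by the
Iterative Lemma for $(D,\lambda,\mu,\phi)=(D_n,\lambda_n,\lambda_{n+1},\phi_n)$.
By (1), $\phi_{n+1}\in\PP(D_{n+1})$, so the induction continues. Since
$\log(\lambda_n/\lambda_{n+1})=D_n^{-1/2}$, (3) gives the first inequality in
\eqref{seq}. For $n\ge1$ and $w=u_n-u_{n+1}$, (1) and (2) now give
\begin{equation}\label{small}
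|w^{(k)}|\le k!\,D_{n+1}^k\,w
\le k!\,D_{n+1}^k\bigl(e^6\exp(-D_{n-1}^{1/3})+e^{-D_n}\bigr)\le\varepsilon_n(k),
\end{equation}
because $D_{n+1}=D_{n-1}^{\kappa^2}$.
\end{proof}

By \eqref{seq}, $u_n$ converges in $C^\infty$. We define $v=\lim u_n$. Upper
semicontinuity and Lemma \ref{exponent} give
\begin{equation}\label{lower}
L(S_v)\ge\limsup_{n\to\infty}L(S_{u_n})=\lim_{n\to\infty}\log\lambda_n=K .
\end{equation}

\section{The construction of $v_n$}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $t\in[0,K]$ and $n\ge1$. Since $1\le e^t<\lambda_n$, the Iterative Lemma
applies to $(D,\lambda,\mu,\phi)=(D_n,\lambda_n,e^t,\phi_n)$. Call the resulting
function $\psi_n$ and set
\[
v_n=V(e^t,\psi_n).
\]
This potential is real-analytic, and $L(S_{v_n})=t$ by Lemma \ref{exponent}.
The bounds in (1) and (2) do not depend on $\mu$, so \eqref{small} also holds
for $w=u_n-v_n$. Thus $u_n-v_n\to0$ in $C^\infty$, and $v_n\to v$ in $C^\infty$.
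Together with \eqref{lower}, this proves the theorem.
\end{proof}

\begin{Remark}
The convergence takes place in a Gevrey class. Put $a=3\kappa^2$ and
$y_n=\frac12D_{n-1}^{1/3}$. From $y^{ak}e^{-y}\le(ak)!\le a^{ak}(k!)^a$ we get
$\varepsilon_n(k)\le(e^6+1)(2a)^{ak}(k!)^{a+1}e^{-y_n}$. So $v$ is Gevrey of
order $a+1$, and $v_n\to v$ in that class. This order is far above the threshold
$2$ for discontinuity found in \cite{GWYZ}.
\end{Remark}

\section{The proof of the Iterative Lemma}\label{S4}

Let $m$, $c$, $g$ and $\Gamma$ be associated with $(\lambda,\phi)$ by \eqref{V}
and \eqref{g}. We write $|x|$ for the distance from $x$ to $0$ in $\TT$. The
words ``for large $D$'' refer to a threshold depending only on $\Lambda$, $M$
and $\tau$.

\medskip\noindent
{\it Step 1. Definition of $\tilde\phi$.} Choose $x_0$ with $g(x_0)=\Gamma$, and let
\[
I=\{x:|x-x_0|\le1/D\},\qquad b(x)=2+\cos2\pi(x-x_0),\qquad N=D^{\tau+3},\qquad F=b^N .
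\]
Define
\begin{equation}\label{def}
J=\sum_{j\ge0}(\lambda\mu)^{-j}\,F\circ T^{-j},\qquad
h=\sum_{k\ge0}\Bigl(\frac\mu\lambda\Bigr)^k\,\frac Jc\circ T^k,\qquad
\tilde\phi=\phi h .
\end{equation}
Both series converge geometrically, since $1\le\mu<\lambda$. Their sums are
positive and satisfy
\begin{equation}\label{rec}
J-\frac{J^-}{\lambda\mu}=F,\qquad h-\frac\mu\lambda h^+=\frac Jc .
\end{equation}

\medskip\noindent
{\it Step 2. The formula for $w$.} Let $\tilde m=\mu\tilde\phi^+/\tilde\phi$ and
$\rho=m-\tilde m$. By \eqref{rec} and $m/c=\phi^{-2}$,
\[
\rho=m\Bigl(1-\frac{\mu h^+}{\lambda h}\Bigr)=\frac{mJ}{ch}=\frac J{\phi\tilde\phi}>0 .
\]
We also have $m^-\tilde m^-=\lambda\mu\,\phi\tilde\phi/(\phi^-\tilde\phi^-)$.
Therefore, by \eqref{V} and \eqref{rec},
\begin{equation}\label{w}
w=\rho-\frac{\rho^-}{m^-\tilde m^-}
=\frac{J-J^-/(\lambda\mu)}{\phi\tilde\phi}=\frac F{\phi\tilde\phi}.
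\end{equation}
Keeping one term of the series for $J$ gives $J\circ T^k\ge(\lambda\mu)^{-k}F$.
Inserting this in the series for $h$ and comparing with \eqref{g}, we get
$\phi\tilde\phi=\phi^2h\ge Fg$. Moreover $w=\rho F/J$ and $\rho<m$. So
\begin{equation}\label{two}
0<w\le\frac1g\qquad\text{and}\qquad w\le\frac{mF}{J}.
\end{equation}

\medskip\noindent
{\it Step 3. The estimate on the derivatives.} We use the rules for sums,
products and reciprocals in Lemma \ref{A}. From $\phi\in\PP(D)$ we get
$1/c\in\PP(4D)$ and $g\in\PP(6D)$. Since $b\ge1$ and $|b^{(k)}|\le(2\pi)^k$ for
$k\ge1$, we have $b\in\PP(7)$. Then \eqref{def} and \eqref{w} give, in turn,
\[
F,J\in\PP(7N),\quad h\in\PP(7N+4D),\quad \tilde\phi\in\PP(7N+5D),\quad
w\in\PP(21N+12D).
\]
As $21N+12D\le33N\le D^\kappa$, this proves (1).

\medskip\noindent
{\it Step 4. The upper bound for $w$.} Since $|(\log g)'|\le6D$, we have
$g\ge e^{-6}\Gamma$ on $I$. By \eqref{two},
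\begin{equation}\label{in}
w\le e^6/\Gamma\qquad\text{on }I .
\end{equation}

Now let $x\notin I$. Let $p/q$ be the first convergent of $\omega$ with
$q\ge4D$. By \eqref{DC}, $q\le M(4D)^\tau$. The points $x-jp/q$, $0\le j<q$, are
equally spaced in $\TT$, and $x-j\omega$ is within $1/q$ of $x-jp/q$. Hence one
of the points $y=x-j\omega$, $0\le j<q$, satisfies $|y-x_0|\le2/q\le1/(2D)$. For
this point,
\[
b(y)-b(x)\ge\cos\frac\pi D-\cos\frac{2\pi}D
=2\sin\frac{3\pi}{2D}\,\sin\frac\pi{2D}\ge\frac6{D^2}.
\]
Since $b\le3$, it follows that
$F(x)/F(y)\le(1-2D^{-2})^N\le\exp(-2D^{\tau+1})$. By \eqref{def} we have
$J(x)\ge\Lambda^{-2q}F(y)$, and $|(\log\phi)'|\le D$ gives $m\le\Lambda e^D$.
Thus the second bound in \eqref{two} and $q=O(D^\tau)$ yield, for large $D$,
\begin{equation}\label{out}
w\le\exp\bigl(D+(2q+1)\log\Lambda-2D^{\tau+1}\bigr)\le e^{-D}
\qquad\text{on }\TT\setminus I .
\end{equation}
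Now (2) follows from \eqref{in} and \eqref{out}.

\medskip\noindent
{\it Step 5. The lower bound for $\Gamma(\mu,\tilde\phi)$.} Assume $\mu>1$, and
let $\tilde g$ be associated with $(\mu,\tilde\phi)$ by \eqref{g}. We first show
that
\begin{equation}\label{hadamard}
\log\frac\lambda\mu\le\int_\TT\log(1+w\tilde g)\,dx .
\end{equation}
Put
\[
X=1+\rho\tilde g,\qquad Y=1+\frac{\rho\,\tilde g^+}{m\tilde m}\ge1 .
\]
The first equality in \eqref{w} gives $X^+=Y+w^+\tilde g^+\le(1+w^+\tilde g^+)Y$.
By \eqref{grec}, $\tilde g^+=\tilde m(\tilde m\tilde g-1)$, so that
\[
Y=\frac{m-\rho+\rho\tilde m\tilde g}{m}=\frac{\tilde m}{m}X .
\]
Hence $X^+/X\le(1+w^+\tilde g^+)\,\tilde m/m$. Take logarithms and integrate.
The left side contributes $0$ and $\int\log(\tilde m/m)=\log(\mu/\lambda)$, which
proves \eqref{hadamard}.

At a maximum point of $\phi$ we have $m\le\lambda$, so \eqref{grec} gives
$\Gamma\ge1/\Lambda$. By \eqref{in}, $w\le e^6\Lambda$ on $I$. Suppose that
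$\log(\lambda/\mu)\ge D^{-1/2}$ but $\max\tilde g<\exp(D^{1/3})$. Splitting the
integral in \eqref{hadamard} between $I$ and its complement, and using
\eqref{out}, we obtain
\[
D^{-1/2}\le\frac2D\log\bigl(1+e^6\Lambda\exp(D^{1/3})\bigr)+\exp(D^{1/3}-D)
=O(D^{-2/3}).
\]
This is false for large $D$. So (3) holds, and the Iterative Lemma is proved.
\qed

\appendix
\section{Sums, products and reciprocals of positive functions}

\begin{Lemma}\label{A}
\begin{enumerate}
\item[\rm(i)] $\PP(D)$ increases with $D$ and is invariant under translations and
under multiplication by positive constants. If $f_j\in\PP(D)$ and
$\sum\|f_j\|_{C^0}<\infty$, then $\sum f_j\in\PP(D)$.
\item[\rm(ii)] If $f_1\in\PP(D')$ and $f_2\in\PP(D'')$, then $f_1f_2\in\PP(D'+D'')$.
\item[\rm(iii)] If $f\in\PP(D)$, then $1/f\in\PP(2D)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The first sentence is clear. The inequalities $|f_j^{(k)}|\le k!D^kf_j$ show
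that each differentiated series converges uniformly, and adding them gives the
claim.

(ii) By the Leibniz rule,
\[
|(f_1f_2)^{(k)}|\le k!\,f_1f_2\sum_{j=0}^k(D')^j(D'')^{k-j}\le k!\,(D'+D'')^kf_1f_2 .
\]

(iii) Let $a_k=f\,|(1/f)^{(k)}|/k!$, so that $a_0=1$. Differentiating
$f\cdot(1/f)=1$ exactly $k\ge1$ times gives $a_k\le\sum_{j=1}^kD^ja_{k-j}$. By
induction, $a_k\le D^k\sum_{j=1}^k2^{k-j}\le(2D)^k$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Avila} A. Avila, Density of positive Lyapunov exponents for $SL(2,\RR)$
cocycles, J. Amer. Math. Soc. 24 (2011), 999--1014.

\bibitem{Bjerklov} K. Bjerkl\"ov, Dynamics of the quasi-periodic Schr\"odinger
cocycle at the lowest energy in the spectrum, Comm. Math. Phys. 272 (2007),
397--442.

\bibitem{Bochi} J. Bochi, Genericity of zero Lyapunov exponents, Ergodic Theory
Dynam. Systems 22 (2002), 1667--1696.

\bibitem{BJ} J. Bourgain and S. Jitomirskaya, Continuity of the Lyapunov exponent
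for quasiperiodic operators with analytic potential, J. Statist. Phys. 108
(2002), 1203--1218.

\bibitem{CGYZ} H. Cheng, L. Ge, J. You and Q. Zhou, Global rigidity for
ultra-differentiable quasiperiodic cocycles and its spectral applications,
Adv. Math. 409 (2022), 108679.

\bibitem{Furman} A. Furman, On the multiplicative ergodic theorem for uniquely
ergodic systems, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 797--815.

\bibitem{GWYZ} L. Ge, Y. Wang, J. You and X. Zhao, Transition space for the
continuity of the Lyapunov exponent of quasiperiodic Schr\"odinger cocycles,
arXiv:2102.05175.

\bibitem{GS} M. Goldstein and W. Schlag, H\"older continuity of the integrated
density of states for quasi-periodic Schr\"odinger equations and averages of
shifts of subharmonic functions, Ann. of Math. 154 (2001), 155--203.

\bibitem{Herman} M. Herman, Une m\'ethode pour minorer les exposants de Lyapounov
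et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et
de Moser sur le tore de dimension 2, Comment. Math. Helv. 58 (1983), 453--502.

\bibitem{JKS} S. Jitomirskaya, D. Koslover and M. Schulteis, Continuity of the
Lyapunov exponent for analytic quasiperiodic cocycles, Ergodic Theory Dynam.
Systems 29 (2009), 1881--1905.

\bibitem{Klein} S. Klein, Anderson localization for the discrete one-dimensional
quasi-periodic Schr\"odinger operator with potential defined by a Gevrey-class
function, J. Funct. Anal. 218 (2005), 255--292.

\bibitem{LTY} J. Liang, K. Tao and J. You, Discontinuity of Lyapunov exponent in
spaces of quasiperiodic cocycles: smoothness vs arithmetic, arXiv:2510.24041.

\bibitem{Teschl} G. Teschl, Jacobi Operators and Completely Integrable Nonlinear
Lattices, Math. Surveys Monogr. 72, Amer. Math. Soc., 2000.

\bibitem{XWang} X. Wang, Continuity of Lyapunov exponent for quasi-periodic Gevrey
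cocycles, arXiv:2605.02160.

\bibitem{WY1} Y. Wang and J. You, Examples of discontinuity of Lyapunov exponent in
smooth quasiperiodic cocycles, Duke Math. J. 162 (2013), 2363--2412.

\bibitem{WY2} Y. Wang and J. You, Quasi-periodic Schr\"odinger cocycles with
positive Lyapunov exponent are not open in the smooth topology, arXiv:1501.05380.

\bibitem{XZ} J. Xu and S. Zhang, Energy discontinuity of the Lyapunov exponent for
quasiperiodic Schr\"odinger operators with Gevrey potentials, arXiv:2610.32623.

\bibitem{Young} L.-S. Young, Lyapunov exponents for some quasi-periodic cocycles,
Ergodic Theory Dynam. Systems 17 (1997), 483--504.

\end{thebibliography}

\end{document}
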